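# Diffusion orthogonal polynomials in any dimension: singularities of the boundary and monodromy at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider bounded domains $\Omega\subset\mathbb R^d$ carrying an elliptic second order operator with an eigenbasis of orthogonal polynomials ordered by a weighted degree. Such domains are classified for $d=2$. For every dimension and all weights, we prove that the twisted self-intersection number of $\Omega$, as a function of the twisting parameter in $\mathbb C^*$, can vanish only at roots of unity. When the singularities of $\partial\Omega$ are conical, this function is a sum of explicit local terms. We give two applications. We find all collections of singular points which occur when the singularities of the boundary are isolated; there are never more than four points. We also prove that if $\overline\Omega$ is an aspherical reflection orbifold, then the operator is a Heckman–Opdam operator. No assumption is made on the degree of the boundary or on the curvature.

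## 1. Introduction

The following problem, posed by Bakry, is the subject of [3] and [13] (see also [2], [14], [20], [21]). Fix positive weights $\mathbf w=(w_1,\dots,w_d)$. Let $\deg$ be the weighted degree with $\deg x_i=w_i$, and let $\mathcal P(n)$ be the space of real polynomials of degree at most $n$. Consider a connected open set $\Omega\subset\mathbb R^d$ equal to the interior of its closure, a probability measure $\mu=\rho\,dx$ on $\Omega$ with smooth positive density, and an operator

$$\mathbf L f=\sum_{i,j}g^{ij}\partial_{ij}f+\sum_i b^i\partial_i f \tag{1}$$

whose cometric $g=(g^{ij})$ is positive definite on $\Omega$.

**Definition 1.1.** The triple $(\Omega,\mathbf L,\mu)$ is a *bounded solution of the $\mathbf w$-DOP problem* (a *solution* for short) if $\Omega$ is bounded and each $\mathcal P(n)$ has a basis of eigenvectors of $\mathbf L$ which is orthogonal in $L^2(\mu)$.

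For $d=1$ one obtains the Jacobi polynomials, so we assume $d\ge2$. For $d=2$ the solutions are listed by Bakry, Orevkov and Zani [3] for the usual degree, and by Orevkov [13] for arbitrary weights. Both papers rely on Plücker-type formulas for plane curves. For $d=3$ and the usual degree, Orevkov [14] treats the domains whose boundary contains a piece of a tangent developable surface. In arbitrary dimension, Soukhanov [20], [21] obtains strong restrictions on the curvature when $\partial\Omega$ has the largest possible degree.

In this paper we give a substitute for the Plücker formulas which is valid in every dimension and for all weights. Let $\Gamma=0$ be the reduced equation of $\partial\Omega$. In §2 we show that $\Gamma$ has exactly one complex critical point outside its zero set. In §3 we consider the self-intersection number $\chi_\Omega(c)$ of $\Omega$ with coefficients in the local system having monodromy $c$ around $\{\Gamma=0\}$. We prove that it is a rational function whose numerator divides the minimal polynomial of the monodromy of $\Gamma$ at infinity (Theorem 3.2). Hence its zeros in $\mathbb C^*$ are roots of unity. In §4 we compute $\chi_\Omega$ from the singularities of the real boundary. Comparing the two descriptions gives the following results.

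- If the singularities of the boundary are isolated, then they have types $A_{m_1-1},\dots,A_{m_r-1}$ with $\sum(1-1/m_i)\le2$. Every such collection occurs in every dimension (Theorem 5.2 and Corollary 7.2). For $d=2$ this recovers, without case analysis, exactly the collections found in [3] and [13].
- If $\overline\Omega$ is an aspherical reflection orbifold, then the metric is flat, $\overline\Omega$ is the quotient of $\mathbb R^d$ by an affine Weyl group, and $\mathbf L$ is a Heckman–Opdam operator (Theorem 6.2). Thus these operators are characterized by the shape of the domain alone. In particular, no compact hyperbolic Coxeter polytope occurs, with any metric (cf. the questions in [20, §5]).

We do not classify all solutions for $d\ge3$. Also, Theorem 5.2 determines the singularities of the boundary, but not the domain up to a polynomial change of variables.

Several tools come from elsewhere. Intersection numbers of twisted cycles were studied by Kita and Yoshida [11], and computed for the Selberg integral by Mimachi and Yoshida [12]. Radial vector fields are due to M.-H. Schwartz [18]. The idea of confronting a Coxeter-type polynomial with the monodromy theorem goes back to A'Campo [1]. For orbit spaces of linear groups, the boundary equation (2) below and the maximum of $\Gamma$ were studied by Sartori and Talamini [17].

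## 2. General properties of bounded solutions

### 2.1. The boundary equation

Let $(\Omega,\mathbf L,\mu)$ be a solution. Put $\Delta=\det g$, and let $\Gamma$ generate the ideal of polynomials vanishing on $\partial\Omega$. We use the following facts ([3, Thm. 2.21], [13, §1 and Props. 2.1, 2.9]). One has $g^{ij}\in\mathcal P(w_i+w_j)$ and $b^i\in\mathcal P(w_i)$. The polynomial $\Gamma$ is a square-free factor of $\Delta$, and

$$\sum_j g^{ij}\partial_j\Gamma=\Gamma S^i,\qquad S^i\in\mathcal P(w_i), \tag{2}$$

$$\mathbf Lf=\frac1\rho\sum_{i,j}\partial_i\big(g^{ij}\rho\,\partial_jf\big). \tag{3}$$

Conversely, if $g$ and $\Gamma$ have these properties and $g>0$ on $\Omega$, then (3) with constant $\rho$ gives a solution.

The degree conditions are finitely many homogeneous linear inequalities on $\mathbf w$ with integer coefficients. So we may and do assume that the weights are integers.

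The polynomial $\Gamma$ does not vanish in $\Omega$. We normalize it so that $\Gamma>0$ there and $\max_\Omega\Gamma=1$. We set

$$D=\{x\in\mathbb C^d:\Gamma(x)=0\},\quad X=\mathbb C^d\setminus D,\quad S=\sum_iS^i\partial_i,\quad \nabla f=\sum_{i,j}g^{ij}\partial_jf\,\partial_i .$$

Then (2) and the symmetry of $g$ give

$$(\nabla f)\Gamma=\Gamma\cdot Sf,\qquad \Gamma\cdot S\Gamma=g(d\Gamma,d\Gamma). \tag{4}$$

We write $e(\cdot)$ for the Euler characteristic with compact supports.

### 2.2. Critical points of $\Gamma$

**Proposition 2.1.** *The vector field $S$ has a unique zero $o$ in $\mathbb C^d$, and $o\in\Omega$. All eigenvalues of $S$ on $\{f\in\mathcal P(n):f(o)=0\}$ have negative real part. The point $o$ is the only critical point of $\Gamma$ in $X$.*

*Proof.* Since $S$ preserves each $\mathcal P(n)$, it has a complete polynomial flow $\varphi_t$, given by $f\circ\varphi_t=e^{tS}f$. By (4), $S\Gamma\ge0$ on $\Omega$. Equality holds only at the zeros of $S$, which in $\Omega$ are the critical points of $\Gamma$. Hence the forward orbit of a point of $\Omega$ stays in a compact subset of $\Omega$, and its limit points are zeros of $S$. In particular, the operators $e^{tS}$, $t\ge0$, do not increase the sup norm on $\Omega$.

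Suppose that $Sf=i\beta f$ for a complex polynomial $f$ and a real $\beta\ne0$. Then $f$ vanishes at the zeros of $S$, and $|f|$ is constant on orbits. So $f=0$ on $\Omega$, hence identically.

It follows that $e^{tS}$ converges on each $\mathcal P(n)$ as $t\to+\infty$. Thus $\varphi_t$ tends to a real polynomial map $\varphi$. It sends $\Omega$ to critical points of $\Gamma$ in $\Omega$, so $\Gamma\circ\varphi$ is a positive constant. The connected set $\varphi(\mathbb R^d)$ therefore avoids $\partial\Omega$ and lies in $\Omega$. A bounded polynomial map is constant, say $\varphi\equiv o$.

So $e^{tS}f\to f(o)$ for every $f$. This proves the assertions on $S$. By (2), every critical point of $\Gamma$ in $X$ is a zero of $S$. ∎

From now on $o$ is the origin.

**Proposition 2.2.** *There is a complete smooth vector field on $X$ with a single zero at $0$, which is hyperbolic and has stable manifold $\Omega$. Its unstable manifold $T$ is closed in $\mathbb C^d$ and meets $\overline\Omega$ only at $0$, transversally. For every $R>1$, its flow gives a diffeomorphism*

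$$X\setminus\Omega\cong\mathbb R\times\Sigma,\qquad \Sigma=\{|\Gamma|=R\}.$$

*Proof.* Let $n$ be a common multiple of the weights. By Proposition 2.1 and Lyapunov's lemma, the space $\{f\in\mathcal P(n):f(0)=0\}$ has a real basis $(f_k)$ in which the matrix of $S$ has negative definite symmetric part. Put $|f|^2=\sum|f_k|^2$, and consider on $\mathbb C^d$ the equation $\dot x=Y(x)$, where

$$Y=-\frac{1}{1+|f|^2}\sum_k\bar f_k\,\nabla f_k .$$

Let $r=1+\sum|x_i|^{1/w_i}$. Then $1+|f|$ is comparable with $r^n$, so $|Y^i|\le \mathrm{const}\cdot r^{w_i}$. Thus $r$ grows at most exponentially along trajectories, and $Y$ is complete. By (4), $X$ is invariant, and on $X$ we have

$$\frac{d}{dt}\log|\Gamma|=-\frac{\operatorname{Re}\sum\bar f_k\,Sf_k}{1+|f|^2}\ \ge\ \varepsilon\,\frac{|f|^2}{1+|f|^2} \tag{5}$$

for some $\varepsilon>0$. The right-hand side is bounded away from zero outside any neighbourhood of $0$. Hence a half-trajectory on which $\log|\Gamma|$ is bounded tends to $0$.

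The linear part of $Y$ at $0$ is $x\mapsto-g(0)B\bar x$, where $B=\sum df_k(0)^2$ is positive definite. It has negative eigenvalues on $\mathbb R^d$ and positive eigenvalues on $i\mathbb R^d$.

The field $Y$ is tangent to $\mathbb R^d$, so the component $\Omega$ of $X\cap\mathbb R^d$ is invariant. By (5) it lies in the stable manifold. Since it contains a neighbourhood of $0$ in that manifold, they coincide. The set $T\setminus\{0\}$ is swept out by a small sphere. On it $|\Gamma|>1$, and $|\Gamma|\to\infty$ uniformly along the forward flow of that sphere. This gives the assertions on $T$.

Finally, along any trajectory in $X\setminus\Omega$, the function $|\Gamma|$ increases from $0$ or from $1$ to $\infty$. So the trajectory crosses $\Sigma$ exactly once, transversally. ∎

**Corollary 2.3.** *$\Omega$ is diffeomorphic to $\mathbb R^d$, and $\overline\Omega$ is contractible. In particular, $e(\Omega)=(-1)^d$ and $e(\partial\Omega)=1-(-1)^d$.*

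*Proof.* The domain $\Omega$ is a stable manifold, and $\varphi_t$ contracts $\overline\Omega$ to $0$. ∎

## 3. The function $\chi_\Omega$ and the monodromy at infinity

Take $R$ large. Then $\Gamma$ fibres $\Sigma$ over a circle, with fibre $X_R=\{\Gamma=R\}$. Let $h$ be the monodromy operator on $H^*(X_R;\mathbb Q)$, and let $P_\infty$ be its minimal polynomial.

We use the monodromy theorem in two forms (see [6, Ch. 6], [7]). The eigenvalues of $h$ are roots of unity, so $P_\infty$ is a product of cyclotomic polynomials. The eigenvalues of the Milnor monodromy of any holomorphic germ are also roots of unity.

Unless stated otherwise, $c\in\mathbb C^*$ is not a root of unity.

### 3.1. The index of a shift

Let $G$ be a holomorphic function on an open set $U\subset\mathbb C^k$ which is real at real points. Let $C$ be a union of components of $\{x\in U\cap\mathbb R^k:G(x)>0\}$, and let $\overline C$ be its closure in $U$.

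Let $\mathcal L$ be the pull-back by $G$ of the rank one local system on $\mathbb C^*$ with monodromy $c$. A branch of $\arg G$ trivializes $\mathcal L$. On $C$ we use the zero branch.

Let $j:\{G\ne0\}\to U$ be the inclusion and $\mathcal F=j_!\mathcal L$. The Wang sequence of the Milnor fibration and the monodromy theorem show that the stalks of $Rj_*\mathcal L$ vanish on $\{G=0\}$. So $\mathcal F=Rj_*\mathcal L$, and

$$H^k_{\overline C}(U;\mathcal F)=H^k_C(\{G\neq0\};\mathcal L).$$

Let $u$ be the element of this group given by the Thom class of the closed submanifold $C\subset\{G\ne0\}$, cooriented by $\operatorname{Im}x$.

A *shift* of a relatively open set $O\subset\overline C$ is a continuous map $\phi:O\to U$ such that $\phi^{-1}\{G=0\}=O\setminus C$, together with a continuous branch of $\arg(G\circ\phi)$ on $O\cap C$. The branch identifies $\phi^*\mathcal F$ with the constant sheaf on $O\cap C$ extended by zero.

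If $Z=\phi^{-1}(\overline C)$ is compact, then $\phi^*u$ is supported on $Z$ and gives a class in $H^k_c(O\cap C;\mathbb C)$. Its integral is the *index* $\operatorname{ind}\phi$. The index has the following properties.

- **(I1)** It depends only on the germ of $\phi$ along $Z$, and it is additive over disjoint compact pieces of $Z$. It is invariant under homotopies of shifts during which $Z$ stays in a fixed compact set.
- **(I2)** The contribution of an isolated point $z=\phi(z)$ of $Z$ is invariant under real analytic changes of coordinates, and under multiplication of $G$ by a positive unit.
- **(I3)** Adding $2\pi$ to the branch divides the index by $c$. This fixes our convention for the monodromy.
- **(I4)** Replacing $C$ by $\mathbb R^l\times C$ and $\phi$ by $(s,x)\mapsto(s+iBs,\phi(x))$, where $B\in GL_l(\mathbb R)$, multiplies the index by $\operatorname{sign}\det B$.

They follow from the functoriality and multiplicativity of Thom classes. For (I2), note that a change of coordinates changes the orientation and the coorientation of $C$ by the same sign.

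**Definition 3.1.** Take $(G,C)=(\Gamma,\Omega)$ and $U=\mathbb C^d$. We denote by $\chi_\Omega(c)$ the index of the inclusion $\overline\Omega\to\mathbb C^d$ with the zero branch.

### 3.2. Zeros of $\chi_\Omega$

**Theorem 3.2.** *For every bounded solution there is a Laurent polynomial $Q$ such that*

$$\chi_\Omega(c)\,Q(c)=P_\infty(c).$$

*Thus $\chi_\Omega$ is a rational function, and all its zeros in $\mathbb C^*$ are roots of unity.*

*Proof.* By Proposition 2.2 and the Wang sequence of $\Sigma$, we have $H^*(X\setminus\Omega;\mathcal L^{-1})=0$. By Poincaré duality, $H_c^*(X\setminus\Omega;\mathcal L)=0$. Hence integration over $\Omega$ is an isomorphism

$$\int_\Omega:\ H^d_c(X;\mathcal L)\to\mathbb C .$$

The class $u$ has compact support. So it defines an element of $H^d_c(\mathbb C^d;\mathcal F)=H^d_c(X;\mathcal L)$. The system $\mathcal L$ is trivial on the contractible manifold $T$. For a suitable orientation of $T$,

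$$\int_\Omega u=\chi_\Omega(c),\qquad \int_Tu=1 .$$

Let $\Lambda=\mathbb C[t,t^{-1}]$. Homology with coefficients in $\Lambda$ will mean homology of the infinite cyclic covering defined by $\log\Gamma$. Consider the exact sequence

$$H_d(X;\Lambda)\to H_d(X,X\setminus\Omega;\Lambda)\to H_{d-1}(X\setminus\Omega;\Lambda).$$

Intersection with $\Omega$ identifies the middle term with $\Lambda$. By Proposition 2.2, the last term is $H_{d-1}(X_R;\mathbb C)$, on which $t$ acts by the monodromy or its inverse. It is killed by $P_\infty(t)$.

So there is a class $\sigma\in H_d(X;\Lambda)$ with $\sigma\cdot\Omega=P_\infty(t)$. Put $Q(t)=\sigma\cdot T\in\Lambda$. Specializing $t=c$ and applying Poincaré duality, we obtain $\sigma_c\in H_c^d(X;\mathcal L)$ with

$$\int_\Omega\sigma_c=P_\infty(c),\qquad\int_T\sigma_c=Q(c).$$

The classes $\chi_\Omega(c)\sigma_c$ and $P_\infty(c)u$ have the same integral over $\Omega$, so they are equal. It remains to integrate them over $T$. ∎

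### 3.3. The order of vanishing at $c=-1$

Since $\Gamma$ divides $\Delta$, we always have $\deg\Gamma\le\deg\Delta\le2\sum w_i$.

**Theorem 3.3.** *If $\chi_\Omega$ vanishes at $c=-1$ to order at least $d$, then $\deg\Gamma=2\sum w_i$. In particular, $\Delta$ is a constant multiple of $\Gamma$.*

*Proof.* In this proof $\mathcal L$ has monodromy $-1$. Thus $H^d(X;\mathcal L)$ is the anti-invariant part of $H^d(X')$, where $X'=\{(x,t):t^2=\Gamma(x)\ne0\}$.

By Theorem 3.2, $(c+1)^d$ divides $P_\infty$. So for some $j$, the logarithm $\mathbf N$ of the unipotent part of $h$ satisfies $\mathbf N^{d-1}\ne0$ on the generalized $(-1)$-eigenspace $H\subset H^j(X_R)$. Since $X_R$ is affine, $j\le d-1$.

Give $H$ the limit mixed Hodge structure. We use the following properties (see [7, §1.4]).

- $\operatorname{Gr}_F^pH=0$ unless $0\le p\le j$, and $\mathbf N:H\to H(-1)$ is a morphism of mixed Hodge structures.
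- For $j=d-1$, the restriction map $H^d(X;\mathcal L)\to H^d(\Sigma;\mathcal L)=H(-1)/\mathbf NH$ is a morphism of mixed Hodge structures.

The first property and $\mathbf N^{d-1}\ne0$ force $j=d-1$ and $\operatorname{Gr}_F^{d-1}H\ne0$. Since $\operatorname{Gr}^d_FH=0$, it follows that $\operatorname{Gr}_F^dH^d(\Sigma;\mathcal L)\ne0$.

The restriction map is onto, by Proposition 2.2 and the Thom isomorphism $H^{d+1}(X,X\setminus\Omega;\mathcal L)=H^1(\Omega)=0$. Hence $F^dH^d(X;\mathcal L)\ne0$. By [5, §3.2], there is a nonzero anti-invariant $d$-form

$$\omega=f\,dx_1\wedge\dots\wedge dx_d/\sqrt\Gamma$$

on $X'$ with logarithmic poles on a normal crossing compactification. Here $f$ is regular on $X$. Recall that pull-backs of logarithmic forms are logarithmic.

Over a smooth point of $D$, take $t=\sqrt\Gamma$ as one of the coordinates. Then $\omega$ is $f$ times a nonvanishing holomorphic form. So $f$ has at most a simple pole in $t$. As $f$ is even in $t$, it has no pole. Thus $f$ is a polynomial.

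Now substitute $x_i=s^{-2w_i}y_i$. Near a generic point of $\{s=0\}$, the pull-back of $\omega$ is $s^{-\kappa}$ times a nonvanishing logarithmic form, where $\kappa=2\deg f+2\sum w_i-\deg\Gamma$. Hence $\kappa\le0$, and so $\deg\Gamma\ge2\sum w_i$. ∎

## 4. Computation of $\chi_\Omega$ from the singularities of the boundary

### 4.1. A Poincaré–Hopf formula

**Definition 4.1.** A *cone* is a pair $(G,C)$ of the following kind. The polynomial $G\in\mathbb R[y_1,\dots,y_k]$ is quasi-homogeneous of degree $2N$ for positive integer weights $a_1=2,a_2,\dots,a_k$. The set $C$ is a component of $\{G>0\}$. It is invariant under $\iota:y\mapsto((-1)^{a_i}y_i)$, and $y_1>0$ on $\overline C\setminus\{0\}$.

Let $E=\sum a_iy_i\partial/\partial y_i$. For real $\theta$, the map $\phi_\theta(y)=(e^{\sqrt{-1}a_i\theta}y_i)$, with the branch $2N\theta$, is a shift of $\overline C$. Looking at $y_1$, we see that $\phi_\theta^{-1}(\overline C)=\{0\}$ if $\theta\notin\pi\mathbb Z$. We set

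$$\tau(C)=\operatorname{ind}\phi_\theta,\qquad0<\theta<\pi .$$

We also allow the trivial cone with $k=0$, $G=1$ and $\tau=1$.

A *conical stratification* of a set $\overline C$ as in §3.1 is a finite partition into connected semianalytic manifolds, each with closure a union of strata, subject to the following condition. To each stratum $A$ is assigned a cone $(G_A,C_A)$, and near each point of $A$ there is a real analytic chart $(s,y)$ in which:

- $A=\{y=0\}$ and $C=\{y\in C_A\}$;
- $G$ is $G_A(y)$ times a positive unit;
- the fields $\partial/\partial s_i$ and $E$ are tangent to all strata.

**Proposition 4.2.** *(a) If $\overline\Omega$ has a conical stratification, then*

$$\chi_\Omega(c)=\sum_Ae(A)\,\tau(C_A). \tag{6}$$

*(b) Let $(G,C)$ be a cone with a conical stratification into $E$-invariant strata. Assume that $\{0\}$ is a stratum whose assigned cone is $(G,C)$. Then*

$$(-1)^{a_1+\dots+a_k}\,c^N\,\tau(C)=\sum_Ae(A)\,\tau(C_A). \tag{7}$$

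*Proof.* Consider vector fields $v=\sum\psi_\nu v_\nu$, where each $v_\nu$ is one of the fields $\partial/\partial s_i$, $E$ of some chart, and $\psi_\nu$ is a smooth real function supported in that chart. In case (b) we take the whole $\mathbb R^k$ as the chart at $0$, and we require that $v=-E$ outside a compact set.

*Step 1. The index of $v$.* Let $x$ lie in a relatively compact neighbourhood of the zero set of $v$. Follow the holomorphic field $\sum\psi_\nu(x)v_\nu$, whose coefficients are frozen at $x$, from $x$ for the time $i\varepsilon$. Let $\phi(x)$ be the end point. Since $G$ divides each $v_\nu G$, we have

$$G\circ\phi=(1+O(\varepsilon))\,G,\qquad \operatorname{Im}\phi=\varepsilon v+O(\varepsilon^2|v|).$$

So for small $\varepsilon>0$, the map $\phi$ with the branch close to zero is a shift, and $Z$ is the zero set of $v$. By (I1), its index depends neither on $\varepsilon$ nor on the presentation of $v$ as a sum. We denote it by $\operatorname{ind}v$.

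In case (a), letting $\varepsilon\to0$ gives $\operatorname{ind}v=\chi_\Omega(c)$.

In case (b), the linear homotopy from $v$ to $-E$ gives $\operatorname{ind}v=\operatorname{ind}\phi_{-\varepsilon}$. We have $\phi_{\pi-\varepsilon}=\iota\circ\phi_{-\varepsilon}$ as maps, and the branch of the former is larger by $2\pi N$. Also $\iota^*u=(-1)^{\sum a_i}u$. By (I3), $\operatorname{ind}v$ is therefore the left-hand side of (7).

*Step 2. Choice of $v$.* Call a zero of $v$ on a stratum $A$ *radial* if, in a chart centred at it,

$$v=\sum_i(Bs)_i\,\partial/\partial s_i+E,\qquad\det B\ne0. \tag{8}$$

We make all zeros radial by induction on the dimension of the strata. Suppose that this is done on the strata of dimension less than $l$. Radial zeros are isolated, so the zeros on the $l$-dimensional strata form a compact set.

Add a small combination of the fields $\partial/\partial s_i$, supported near this set, so that the restriction of $v$ to these strata has only nondegenerate zeros. At each of them let $B$ be the linear part of the restriction, and let $v_0$ be the field (8). Replace $v$ by $(1-\psi)v+\psi v_0$, where $\psi$ is a cut-off function equal to $1$ near the zero. If the support of $\psi$ is small, this creates no new zeros on the strata of dimension at most $l$.

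By (I2) and (I4), the zero (8) contributes $\operatorname{sign}(\det B)\,\tau(C_A)$ to the index. Hence $\operatorname{ind}v=\sum n_A\tau(C_A)$, where $n_A$ is the sum of these signs over the zeros on $A$.

*Step 3. $n_A=e(A)$.* The flow of $-v$ for a small positive time preserves each $\overline A$, and its fixed points are the zeros of $v$. Near a zero (8), it is the product of $e^{-\varepsilon B}$ and a contraction of a cone to its vertex. So its fixed point index is $\operatorname{sign}\det B$. The Lefschetz–Hopf theorem gives

$$\sum_{A'\subset\overline A}n_{A'}=e(\overline A).$$

In case (b) we apply that theorem to the one-point compactification of $\overline A$. The added point is attracting and contributes $1$ to both sides. By induction, $n_A=e(A)$. ∎

### 4.2. Local terms

Let $W$ be a finite reflection group in $\mathbb R^k$ with no nonzero fixed vector and with $N$ reflections. Let $y_1=|z|^2,y_2,\dots,y_k$ be basic invariants, of degrees $a_i$. Let $G(y)$ be the product of the squares of the linear forms defining the mirrors, and let $C$ be the image of an open chamber under $z\mapsto y$. This is a cone, with $\iota$ induced by $z\mapsto-z$. We call it the *reflection cone* of $W$.

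For any Coxeter group $W$, let $W(q)=\sum_{w\in W}q^{\ell(w)}$ be its Poincaré series.

**Lemma 4.3.** *The reflection cone of $W$ has $\tau=1/W(q)$, where $q=-c$. In particular, the half-line has $\tau=1/(1-c)$.*

*Proof.* Stratify $\overline C$ by the images of the open faces of the chamber. They are indexed by the sets $J$ of simple reflections. The face $J$ has $e=(-1)^{k-|J|}$, and its cone is the reflection cone of the stabilizer $W_J$. Since $\sum a_i=N+k$, equation (7) becomes

$$q^N\tau_W=\sum_J(-1)^{|J|}\tau_{W_J}.$$

This determines $\tau_W$ by induction on $k$, because $q$ is not a root of unity. The functions $1/W_J(q)$ satisfy the same recursion [10, §1.11]. ∎

Write $[m]_p=1+p+\dots+p^{m-1}$.

**Lemma 4.4.** *Let $G=y_1^m-y_2^2-\dots-y_d^2$ and $C=\{G>0,\ y_1>0\}$, with weights $(2,m,\dots,m)$. Then*

$$\tau(C)=\frac1{(1-c)\,[m]_p},\qquad p=(-1)^{d-1}c .$$

*Proof.* The set $\overline C$ consists of the vertex, the interior, and the smooth wall $\mathbb R\times\mathbb S^{d-2}$. The wall has $e=-1-(-1)^d$. So (7) reads

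$$(p^m-1)\,\tau(C)=(-1)^d-\frac{1+(-1)^d}{1-c}=\frac{p-1}{1-c}.\qquad∎$$

## 5. Solutions with isolated singularities

**Lemma 5.1.** *Let $z\in\partial\Omega$ be an isolated singular point of the complex hypersurface $D$. Then there are $m\ge2$ and real analytic coordinates at $z$ in which*

$$\Gamma=y_1^m-y_2^2-\dots-y_d^2,\qquad\Omega=\{\Gamma>0,\ y_1>0\}.$$

*In particular, the singularity has type $A_{m-1}$.*

*Proof.* By Proposition 2.1, $S(z)\ne0$. Choose local real analytic coordinates in which $S=\partial_1$. Let $\mathfrak m$ be the maximal ideal of the ring of holomorphic germs at $z$, and let $\mathcal J$ be the Jacobian ideal of $\Gamma$. The $\partial_j\Gamma$ form a regular sequence, so the coefficients of any linear relation between them lie in $\mathcal J$.

For $i\ge2$, equation (2) is such a relation. Hence $g^{1i}=g^{i1}\in\mathcal J$ for $i\ge2$.

For $i=1$, it says that $\sum g^{1j}\partial_j\Gamma=\Gamma$. By K. Saito's theorem [16], an isolated singularity with $\Gamma\in\mathcal J$ is quasi-homogeneous with positive weights in suitable coordinates. So there is a vector field $\sum E^j\partial_j$ which sends $\Gamma$ to $\Gamma$ and whose coefficients generate $\mathfrak m$. Then $g^{1j}-E^j\in\mathcal J$ for all $j$. Therefore

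$$\mathfrak m=(g^{11})+\mathcal J. \tag{9}$$

Thus the Hessian of $\Gamma$ has corank at most one. By the splitting lemma,

$$\Gamma=\pm y_1^m+K(y'),\qquad y'=(y_2,\dots,y_d),\quad K=\sum\pm y_i^2,$$

in some real analytic coordinates. The germ of $\Omega$ is a nonempty union of components of $\{\Gamma>0\}$.

*Case 1. $m=2$.* The function $S\Gamma$ is nonnegative on $\Omega$, and its linear part is nonzero because $S(z)\ne0$. So the germ of $\Omega$, which is an open cone, lies in a half-space. This is possible only if the quadratic form $\Gamma$ has exactly one positive square and $\Omega$ is one of the two components of $\{\Gamma>0\}$.

*Case 2. $m\ge3$.* By (9), the function $g^{11}$ has the form $\kappa y_1+O(y_1^2+|y'|)$ with $\kappa\neq0$. We may assume that $\kappa>0$. This function is positive on $\Omega$. So near $z$ the domain contains no point with

$$y_1<0,\qquad|y'|\le|y_1|^{5/4}. \tag{10}$$

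Suppose that $K$ has a positive square. Start from any point of $\{\Gamma>0\}$ in the quasi-homogeneous model. Increase that square until $K>|y_1|^m$, and then move $y_1$ to $0$. We see that each component contains a ray $\{(0,ta):t>0\}$ with $|a|=1$ and $K(a)>0$. It then also contains $(-t,t^{5/4}a)$ for small $t>0$, a point of the form (10).

Hence $K=-|y'|^2$. Now every point of $\{\Gamma>0,\ y_1<0\}$ near $z$ satisfies (10). So $y_1>0$ on $\Omega$, and the sign of $y_1^m$ is plus. ∎

**Theorem 5.2.** *Let $(\Omega,\mathbf L,\mu)$ be a bounded solution in any dimension $d\ge2$, for any weights. Suppose that all singular points of $D$ lying on $\partial\Omega$ are isolated. Then their types are $A_{m_1-1},\dots,A_{m_r-1}$, where*

$$\sum_{i=1}^r\Big(1-\frac1{m_i}\Big)\le2. \tag{11}$$

*That is, either $r\le2$, or $(m_1,\dots,m_r)$ is, up to order, one of*

$$(2,2,m),\ (2,3,3),\ (2,3,4),\ (2,3,5),\ (2,3,6),\ (2,4,4),\ (3,3,3),\ (2,2,2,2).$$

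*Proof.* By Lemma 5.1, the domain $\Omega$, the singular points, and the components of the smooth part of $\partial\Omega$ form a conical stratification. By Corollary 2.3, the smooth part has $e=1-(-1)^d-r$. Put $p=(-1)^{d-1}c$. Then (6) and Lemmas 4.3 and 4.4 give

$$(1-c)\,\chi_\Omega(c)=1+p-\sum_{i=1}^r\Big(1-\frac1{[m_i]_p}\Big).$$

The right-hand side is continuous on $0\le p\le1$ and equals $1$ at $p=0$. By Theorem 3.2, it has no zero in $(0,1)$. So its value at $p=1$ is nonnegative, which is (11). ∎

For $d=2$ the hypothesis of the theorem always holds, since $\Gamma$ is square-free.

## 6. Solutions with reflection singularities

We say that $\Omega$ is of *reflection type* if each point of $\partial\Omega$ has a real analytic chart $(s,y)$ in which $\Omega=\{y\in C\}$ and $\Gamma$ is $G(y)$ times a positive unit, for some reflection cone $(G,C)$. This condition involves neither $g$ nor $\rho$.

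The quotient map $\mathbb C^k\to\mathbb C^k/W$ is the universal covering with branching of order two along the smooth part of $\{G=0\}$. So the changes of charts lift, and $\overline\Omega$ is a real analytic orbifold. Its stratification by local groups $W_A$ is conical. By (6) and Lemma 4.3,

$$\chi_\Omega(-q)=\sum_A\frac{e(A)}{W_A(q)}. \tag{12}$$

**Corollary 6.1.** *Let $\Omega$ be a domain of reflection type admitting a solution.*

*(a) The orbifold Euler characteristic of $\overline\Omega$ is nonnegative.*

*(b) Let $d=3$, and let $2,a_v,a'_v$ be the degrees of the local group at a vertex $v$. Then $\sum_v(1-1/a_v)(1-1/a_v')\le2$. In particular, there are at most eight vertices.*

*Proof.* The function (12) equals $1$ at $q=0$ and has no zero in $(0,1)$. Its value at $q=1$ is the orbifold Euler characteristic. This gives (a).

Let $d=3$, and let $V$ be the number of vertices. There are $3V/2$ edges other than circles, so the two-dimensional strata have total $e=2+V/2$. Eliminating the edge terms by the recursion in Lemma 4.3, we rewrite (12) as

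$$\frac{1-q}{1+q}+\frac12\sum_v\Big(\frac{1-q^{N_v}}{W_v(q)}-\frac{1-q}{1+q}\Big).$$

Divide by $1-q$ and let $q\to1$. Since $N_v=a_v+a_v'-1$ and $|W_v|=2a_va_v'$, we obtain (b). ∎

We recall the Heckman–Opdam operators [9]. Let $W$ be an affine Weyl group, possibly reducible, acting cocompactly on a Euclidean space $M$. In each $W$-orbit of mirrors, write each family of parallel mirrors as $\{\alpha\in\mathbb Z\}$, where $\alpha$ is an affine function. Put $\delta=\prod_\alpha|\sin\pi\alpha|^{2k_\alpha}$, where $k_\alpha$ depends only on the orbit. The Heckman–Opdam operator is $f\mapsto\delta^{-1}\operatorname{div}(\delta\operatorname{grad}f)$, acting on $W$-invariant trigonometric polynomials.

**Theorem 6.2.** *Let $(\Omega,\mathbf L,\mu)$ be a bounded solution in any dimension, for any weights. Suppose that $\Omega$ is of reflection type and that the universal orbifold covering $M$ of $\overline\Omega$ is a contractible manifold. Then:*

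- *$g^{-1}$ lifts to a Euclidean metric on $M$, and the deck group $W$ is an affine Weyl group;*
- *$x_1,\dots,x_d$ generate the algebra of $W$-invariant trigonometric polynomials;*
- *$\mathbf L$ is a Heckman–Opdam operator.*

*Proof.* *Step 1. The degree of $\Gamma$ is maximal.* The space $\overline\Omega$ is simply connected by Corollary 2.3. So $W$ is generated by point stabilizers, hence by reflections.

We apply Davis's theorems on cocompact reflection groups of contractible manifolds [4, Thms. 4.1 and 10.1]. The group $W$ is a Coxeter group with chamber $\overline\Omega$, and its generators correspond to the facets. A set $J$ of facets has nonempty intersection if and only if $W_J$ is finite. In this case the intersection is an acyclic compact manifold with boundary, of dimension $d-|J|$.

The interior of this intersection is a stratum with $e=(-1)^{d-|J|}$. So (12) and Steinberg's formula [22, 1.29] give

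$$\chi_\Omega(-q)=(-1)^d\sum_{W_J\text{ finite}}\frac{(-1)^{|J|}}{W_J(q)}=\frac{(-1)^d}{W(q^{-1})}. \tag{13}$$

By Theorem 3.2, the rational function $W(t)$ has no pole in the open unit disc. Thus $W$ has subexponential growth. An irreducible Coxeter group which is neither finite nor affine has exponential growth [8]. So every irreducible component of $W$ is finite or affine.

The maximal sets $J$ with $W_J$ finite correspond to closed acyclic manifolds, that is, to vertices. So they have $d$ elements. A generator $s$ of a finite component would belong to all of them. This is impossible: if $J$ is a vertex, then the edge $J\setminus\{s\}$ has two ends, and only one of them lies on the facet $s$.

Hence $W$ is an affine Weyl group with translation lattice $\mathbb Z^d$. Its balls grow like $n^d$, so $W(t)$ has a pole of order $d$ at $t=1$. By (13) and Theorem 3.3, $\Delta$ is a constant multiple of $\Gamma$ and has degree $2\sum w_i$.

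*Step 2. $M$ is homogeneous.* This step follows Soukhanov [20], [21]. Near a smooth point of $D$, take $\Gamma$ as the first coordinate and put $\Gamma=t^2$. By (2), the entries $g^{1j}$ are divisible by $t^2$. Since $\Delta/\Gamma$ is a nonzero constant, the lift of $g$ to the double covering is holomorphic and nondegenerate. By Hartogs' theorem, the same holds in every complexified orbifold chart. So $M$ acquires a complete $W$-invariant Riemannian metric.

Consider a scalar obtained by contracting a product of the curvature tensor and its covariant derivatives. It is a rational function of $x$, regular outside the singular locus of $D$. So it is a polynomial.

Since $\deg\Delta$ is maximal, the entries of $g^{-1}$ satisfy $\deg g_{ij}\le-w_i-w_j$. Each derivative $\partial_k$ lowers the degree by at least $w_k$. Hence the scalar has degree at most $0$ and is constant.

A Riemannian manifold on which all such scalars are constant is locally homogeneous [15]. Being complete and simply connected, $M$ is homogeneous [19].

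*Step 3. $M$ is flat.* Write the de Rham decomposition $M=\mathbb R^k\times M'$, where $M'$ has no Euclidean factor. Suppose that $\dim M'>0$. The manifold $M'$ is homogeneous and contractible. It has polynomial volume growth, because $W$ acts cocompactly on $M$.

The identity component of its isometry group is thus noncompact and of polynomial growth, so it is not semisimple. Let $\mathfrak a$ be the last nonzero term of the derived series of the radical of its Lie algebra. The commuting Killing fields from $\mathfrak a$ span a nonzero distribution $\mathcal V$ on $M'$. It is invariant under all isometries, and its leaves are flat.

Take a point of $M$ over a vertex of $\overline\Omega$, and let $z$ be its projection to $M'$. The stabilizer of that point in $W$ acts on $T_zM'$ as a reflection group with no nonzero fixed vector. It preserves $\mathcal V_z$. Hence it acts as a product $W_1\times W_2$ on $\mathcal V_z\oplus\mathcal V_z^\perp$, and neither factor fixes a nonzero vector of its own summand.

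The covariant derivative of $\mathcal V$ at $z$ is an invariant element of

$$(\mathcal V_z\otimes\mathcal V_z\otimes\mathcal V_z^\perp)\ \oplus\ (\mathcal V_z^\perp\otimes\mathcal V_z\otimes\mathcal V_z^\perp).$$

The first summand has no nonzero $W_2$-invariants, and the second has no nonzero $W_1$-invariants. So $\mathcal V$ is parallel at $z$, hence everywhere. It defines a Euclidean factor of $M'$, a contradiction.

*Step 4. The polynomials and the measure.* Now $M$ is a Euclidean space. Its Laplace operator is the lift of (3) with $\rho=\Gamma^{-1/2}$, and by (2) it preserves each $\mathcal P(n)$. So polynomials in $x$ lift to finite sums of $W$-invariant Laplace eigenfunctions, that is, to trigonometric polynomials.

The algebra $\mathbb R[x]$ is dense in $L^2(M/W)$, and it is the direct sum of its intersections with the eigenspaces. These eigenspaces are finite-dimensional and mutually orthogonal. So $\mathbb R[x]$ contains all of them.

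Comparing (1) with (3), we get $\sum_jg^{ij}\partial_j\log\rho\in\mathcal P(w_i)$. Hence $d\log\rho$ is a closed rational form with at most simple poles along $D$, and the coefficient of $dx_i$ in it has degree at most $-w_i$.

Its residue along each irreducible component $\{\Gamma_\nu=0\}$ of $D$ is a constant $r_\nu$. The form $d\log\rho-\sum r_\nu\,d\log\Gamma_\nu$ has polynomial coefficients of negative degree, so it vanishes. Thus $\rho=\mathrm{const}\cdot\prod\Gamma_\nu^{r_\nu}$.

Finally, $D$ is the branch locus of the complexified quotient map $M_{\mathbb C}\to M_{\mathbb C}/W=\mathbb C^d$. Its components correspond to the orbits of mirrors. Up to a constant, $\Gamma_\nu$ lifts to the product of $\sin^2\pi\alpha$ over the corresponding orbit. Therefore $\mu$ lifts to a multiple of $\delta$ times the Euclidean volume, with $k_\alpha=r_\nu+\frac12$. By (3), $\mathbf L$ is the Heckman–Opdam operator. ∎

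## 7. Realization of the singularities in every dimension

For $d=2$, all collections allowed by Theorem 5.2 occur in [13]. Those with $r\le2$ are given by the domains

$$y^2<(1-x)^m(1+x)^n,\qquad|x|<1,\qquad m,n\ge1$$

of [13, Thm. 6.2]. The others are given by quotients of $\mathbb S^2$ and $\mathbb R^2$ by reflection groups [13, Table 1]. To raise the dimension, we use a weighted version of the two-fold covering construction from [3].

**Proposition 7.1.** *Let $\Omega\subset\mathbb R^d$ admit a solution, and let $l\ge1$. Then*

$$\widehat\Omega=\{(x,z)\in\Omega\times\mathbb R^l:\ |z|^2<\Gamma(x)\}$$

*admits a solution, where all the $z_i$ have the same weight $w\ge\frac12\deg\Gamma$.*

*Proof.* The reduced equation of the boundary is $\widehat\Gamma=\Gamma-|z|^2$. Regard $S$ and $z$ as columns, and put

$$\widehat g=\begin{pmatrix}g&\frac12Sz^{t}\\[2pt] \frac12zS^{t}&\big(\Gamma+\frac14S\Gamma\big)I-zz^{t}\end{pmatrix},$$

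where $S\Gamma=\sum S^i\partial_i\Gamma$ as before. The entries satisfy the degree conditions of §2.1. By (2),

$$\widehat g\,d\widehat\Gamma=\widehat\Gamma\cdot(S,-2z).$$

Since $S^tg^{-1}S=S\Gamma/\Gamma$, the Schur complement of the block $g$ is

$$\Big(1+\frac{S\Gamma}{4\Gamma}\Big)\big(\Gamma I-zz^t\big).$$

It is positive definite on $\widehat\Omega$ by (4). So the converse statement in §2.1 applies. ∎

**Corollary 7.2.** *For every $d\ge2$, each collection satisfying (11) is the collection of singularities of the boundary of a bounded solution in $\mathbb R^d$, for suitable weights.*

*Proof.* For $d>2$, apply Proposition 7.1 to the planar domains above. The singular points of $\partial\widehat\Omega$ are the points $(x,0)$ with $x$ singular on $\partial\Omega$. Subtracting $|z|^2$ does not change the type $A_{m-1}$. ∎

For example, the square gives the domain $z^2<(1-x^2)(1-y^2)$, $|x|,|y|<1$. After the substitution $z\mapsto z-xy$, it becomes the set of positive definite $3\times3$ correlation matrices. Its boundary has four nodes, which is the maximum allowed by Theorem 5.2.
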